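\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\af}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ef}{\mathfrak e}
\newcommand{\gf}{\mathfrak g}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\Gl}{\mathrm{Gl}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Kernel of the Radon transform]{The kernel of the Radon transform on real symmetric varieties}
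\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let
$$Y=G/H$$
be a non-compact semisimple symmetric space, and let
$$L^2(Y)=L^2_\mc(Y)\oplus L^2_\mc(Y)^\perp$$
be the decomposition that separates the most continuous series from the rest of the Plancherel formula. A minimal $\sigma\theta$-stable parabolic subgroup $MAN$ determines a family of horospheres
$$\Xi=G/(M\cap H)N$$
and a Radon transform
$$\cR f(g(M\cap H)N)=\int_N f(gnH)\,dn\,.$$
For $f\in L^1(Y)$ the integral exists almost everywhere.

Kr\"otz \cite{Kr} studied $\cR$ on the space $\A$ of analytic vectors of $L^1(Y)$ and on its subspaces
$$\A_\mc=\A\cap L^2_\mc(Y),\qquad \A_\mc^\perp=\A\cap L^2_\mc(Y)^\perp\,.$$
His main result says that $\cR$ vanishes on $\A_\mc^\perp$ and is injective on the rapidly decreasing functions in $\A_\mc$. Injectivity on $\A_\mc$ was left open. He also made two conjectures. The first is that $\A_\mc$ is dense in $L^2_\mc(Y)$. The second is that the closure of $\A_\mc^\perp$ is the part of $L^2_\mc(Y)^\perp$ induced from integrable representations of Levi subgroups.

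Let $\cK$ be the closure in $L^2(Y)$ of $\{f\in L^1(Y)\cap L^2(Y)\mid \cR f=0\}$. We prove:
\begin{itemize}
\item For every $f\in L^1(Y)$, one has $\cR f=0$ if and only if $f$ is orthogonal to $L^2_\mc(Y)$. The same holds in $L^p(Y)$, $1\le p\le2$, whenever $\cR|f|$ is integrable against some exponential weight (Theorem \ref{main}).
\item $\cR$ is injective on $\A_\mc$, the first conjecture holds, and $\cK$ is the closure of $\A_\mc^\perp$ (Proposition \ref{dense}).
\item $\cK$ contains every series whose parameter is far enough from the most continuous spectrum (Theorem \ref{far}). Consequently $\cR$ is injective on $L^1(Y)$ if and only if $L^2(Y)=L^2_\mc(Y)$. If the rank of $Y$ equals its split rank, then $\cK$ omits only finitely many of the series in $L^2_\mc(Y)^\perp$.
\item The second conjecture holds in split rank one and is false in general. For the group $Y=\Sl(n,\R)$ the series in $L^2_\mc(Y)^\perp$ carry positive half-integers $t_1,\dots,t_r$. The conjecture says that a series lies in $\cK$ exactly when $\min t_a>\frac12$. The correct condition is $\max t_a>\frac{n-1}2$ (Theorem \ref{sln}).
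\end{itemize}

{\it Earlier work:} The description of the kernel as the complement of the most continuous spectrum appears informally in \cite{GKO}. Kuit \cite{Ku} noted that the injectivity proof in \cite{Kr} assumes an analytic structure on the set of all horospheres. He proved injectivity independently, on a class of distributions that contains the rapidly decreasing functions (\cite{Ku}, Th.~6.11). In split rank one, Pusti and Sitiraju \cite{PS} describe the kernel of the Fourier transform on $K$-invariant $L^r$-Schwartz functions. Our way of passing from $L^2$-bounds and support bounds to $L^1$-bounds is taken from Anker \cite{An}. The threshold in Theorem \ref{sln} has the form of the Trombi--Varadarajan condition \cite{TV} for integrable discrete series.

\section{Real symmetric varieties and their spectrum}

\subsection{Notation}

The group $G$ is connected and semisimple with finite center, and $H$ is an open subgroup of the fixed group of an involution $\sigma$. Put $y_o=H$. Let $\theta$ be a Cartan involution commuting with $\sigma$, and let $K=G^\theta$. Write $\gf=\mathfrak k+\mathfrak p=\mathfrak h+\mathfrak q$ for the two eigenspace decompositions.

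Fix a maximal abelian subspace $\af\subset\mathfrak p\cap\mathfrak q$; its dimension is the split rank. Let $\Sigma$ be its root system and $W$ the Weyl group. Let $\Sigma^+$ be a positive system, with chamber $A^+$ and half sum $\rho$. Write $Z_G(A)=M\times A$ and $M_H=M\cap H$, so that $M=(M\cap K)M_H$. To agree with the conventions of our references, we let $N$ belong to the {\it negative} roots. This loses nothing, since $\Sigma^+$ is arbitrary.

Let $\W\subset N_K(\af)$ be a set of representatives for $W/W_{K\cap H}$ with $1\in\W$. The set
$$Y_+=\bigcup_{w\in\W}KA^+w\cdot y_o$$
is open and dense in $Y$. In these coordinates the invariant measure has a density bounded by a multiple of $a^{2\rho}$. The orbit $MAN\cdot y_o$ is open, and
\begin{equation}\label{orbit}
\int_{MAN\cdot y_o}f(y)\,dy=\int_{M\cap K}\int_A\int_N f(man\cdot y_o)\,dn\,da\,dm\,.
\end{equation}
We shall use that the smooth vectors of $L^p(Y)$, $1\le p<\infty$, are bounded functions \cite{KS}.

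\subsection{Eisenstein integrals}

Let $(\tau,V)$ be a finite dimensional unitary representation of $K$. We write $L^2(Y,\tau)$ and $C_c^\infty(Y,\tau)$ for the spaces of $V$-valued functions with $f(ky)=\tau(k)f(y)$. Put
$$U=\bigoplus_{w\in\W}U_w,\qquad U_w=V^{M\cap K\cap wHw^{-1}}\,,$$
and let $\pr_1:U\to U_1$ be the projection. We need four known facts.

\smallskip
{\bf (E1)} (\cite{BS1}, \cite{BS2}) The normalized Eisenstein integral $E^\circ(\lambda,y):U\to V$ is meromorphic in $\lambda\in\af^*_\C$, regular on $i\af^*$, and real analytic in $y$. The Fourier transform
$$\F g(\lambda)=\int_Y E^\circ(-\bar\lambda,y)^*g(y)\,dy$$
extends to a bounded map $L^2(Y,\tau)\to L^2(i\af^*)\otimes U$. For suitable measures, $\F^*\F$ is the projection onto the most continuous part.

\smallskip
{\bf (E2)} (\cite{BS5}, Sect.~2) For $y\in Y_+$ one has
$$E^\circ(\lambda,y)=\sum_{s\in W}E_+(s\lambda,y)C^\circ(s,\lambda),$$
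with meromorphic factors. The vector $E_+(\lambda,kaw\cdot y_o)\psi$ depends only on the component $\psi_w$. Moreover $\F g(s\lambda)=C^\circ(s,\lambda)\F g(\lambda)$, and $C^\circ(s,\lambda)$ is unitary on $i\af^*$.

\smallskip
{\bf (E3)} (\cite{BS3}, Sects.~3, 4) If $g\in C_c^\infty(Y,\tau)$, $y=kaw\cdot y_o\in Y_+$ and $\eta$ is sufficiently antidominant, then
$$g(y)=|W|\int_{\eta+i\af^*}E_+(\lambda,y)\F g(\lambda)\,d\lambda\,.$$
In that region $\|E_+(\lambda,y)\|$ is at most $a^{\Re\lambda}$ times a polynomial in $|\lambda|$. Also $\|\F g(\lambda)\|\le C_l(1+|\lambda|)^{-l}e^{r|\Re\lambda|}$ for all $l$, where $r$ depends only on the support of $g$.

\smallskip
{\bf (E4)} (\cite{B}, Prop.~10.3 and Sects.~15, 16; \cite{BS6}) For $\psi\in U_1$ put
$$\psi_\lambda(man\cdot y_o)=a^{\lambda-\rho}\tau(m)\psi\qquad(m\in M\cap K),$$
and put $\psi_\lambda=0$ off $MAN\cdot y_o$. If $\Re\lambda-\rho$ is strictly dominant, then $\psi_\lambda$ is continuous, and we set
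$$E(\lambda,y)\psi=\int_K\tau(k)\psi_\lambda(k^{-1}y)\,dk\,.$$
This extends meromorphically, and $E(\lambda,y)\psi=E^\circ(\lambda,y)c(\lambda)\psi$. Since $MAN$ is opposite to the chamber $A^+$, the factor $c(\lambda)$ is given by a standard intertwining operator. It maps $U_1$ to $U_1$ and is generically invertible. On a tube with bounded base, $qE$ and $qc$ are holomorphic of polynomial growth for some polynomial $q\neq0$, locally uniformly in $y$.

\subsection{The Plancherel decomposition}

Extend $\af$ to a Cartan subspace $\af\oplus\mathfrak t$ of $\mathfrak q$ with $\mathfrak t\subset\mathfrak k$, and put $\bb=\af\oplus i\mathfrak t$. Its dimension is the rank of $Y$. The Killing form $\langle\ ,\ \rangle$ makes $\bb$ Euclidean, and we identify $\bb$ with its dual. Let $W_\bb$ be the Weyl group of $\bb$ in $\gf_\C$. The Harish-Chandra map $\gamma$ identifies the algebra $\D(Y)$ of invariant differential operators with the $W_\bb$-invariant polynomials on $\bb_\C$.

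Consider a series of $L^2(Y)$ induced from a parabolic subgroup with $\sigma$-split component $\af_Q\subset\af$. Its $\D(Y)$-parameters are $\Lambda+i\af_Q$, where $\Lambda\in\bb$, $\Lambda\perp\af_Q$, is the parameter of the inducing discrete series. We call $\Lambda+(\af_Q)_\C$ and its $W_\bb$-conjugates the {\it flats} of the series. Each flat has a unique expression
$$\Gamma=\Lambda_\Gamma+(\ef_\Gamma)_\C,\qquad \ef_\Gamma\subset\bb,\quad \Lambda_\Gamma\in\ef_\Gamma^\perp\,.$$
Collecting the series with the same flats gives
$$L^2(Y)=\bigoplus_{\Gamma\bmod W_\bb}L^2(Y)_\Gamma\,.$$
The Plancherel theorem (\cite{D}, \cite{BS4}) and the description of the discrete series (\cite{FJ}, \cite{OM}) give the first three of the following facts.

\smallskip
{\bf (P1)} The spaces $\ef_\Gamma$ form a finite set $\cE$. A flat is most continuous exactly when $\dim\ef_\Gamma=\dim\af$; otherwise $\dim\ef_\Gamma<\dim\af$. The points $\Lambda_\Gamma$ form a discrete set. For $\ef\in\cE$, the $\Lambda_\Gamma$ with $\ef_\Gamma=\ef$ include the intersection of a translated full lattice in $\ef^\perp$ with a translated open cone.

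\smallskip
{\bf (P2)} Only finitely many flats occur in $L^2(Y,\tau)$. On $L^2(Y,\tau)_\Gamma$ an operator $D\in\D(Y)$ acts as multiplication by $\gamma(D)(\zeta)$, where $\zeta$ runs over $\Lambda_\Gamma+i\ef_\Gamma$ with Lebesgue measure. In particular, $U$ is a sum of subspaces labelled by points $\Lambda\perp\af$, on which $\F(Dg)(\lambda)=\gamma(D)(\Lambda+\lambda)\F g(\lambda)$. We write $\phi(\D)$ for multiplication by a $W_\bb$-invariant function $\phi$.

\smallskip
{\bf (P3)} Let $T$ act on each $L^2(Y,\tau)_\Gamma$ as multiplication by a polynomial $\phi_\Gamma$ on $\Gamma$ that is invariant under the stabilizer of $\Gamma$. Then $TC_c^\infty(Y,\tau)$ is a dense subspace of the sum of those $L^2(Y,\tau)_\Gamma$ with $\phi_\Gamma\ne0$. Indeed, $C_c^\infty(Y,\tau)$ is dense in the $L^2$-Schwartz space, which the Fourier transforms identify with a sum of spaces of equivariant Euclidean Schwartz functions.

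\smallskip
{\bf (P4)} A {\it Laurent functional} is a finite sum of derivatives at points of $\af^*_\C$, taken after clearing poles. By \cite{BS5}, Th.~3.6, a meromorphic function lies in $\F C_c^\infty(Y,\tau)$ if and only if it satisfies two conditions:
\begin{itemize}
\item[(i)] After clearing the poles of $E^\circ(-\bar\lambda,\cdot)^*$, it is rapidly decreasing on tubes with bounded base, and rapidly decreasing of exponential type on the antidominant tube.
\item[(ii)] It is annihilated by every Laurent functional that annihilates $\F C_c^\infty(Y,\tau)$.
\end{itemize}
By \cite{BS4}, the Fourier transform of $g\in C_c^\infty(Y,\tau)$ in any other series is given, at generic parameters, by Laurent functionals applied to $\F g$.

\section{Admissible functions and the domain of the Radon transform}

We have $\Xi=KA\cdot M_HN$. For $\mu\in\af^*$ and a measurable function $f$ on $Y$ put
$$\|f\|_{(\mu)}=\int_K\int_A\cR|f|(ka)\,a^\mu\,da\,dk\,.$$
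Call $f$ {\it admissible} if $\|f\|_{(\mu)}<\infty$ for some $\mu$. Then $\cR f$ exists almost everywhere and is locally integrable.

\begin{lemma}\label{adm}
\begin{enumerate}
\item $\|f\|_{(0)}\le\|f\|_{L^1}$. In particular, every integrable function is admissible.
\item If $f\in L^1(Y)$ has compact support and $\mu$ is strictly dominant, then $\|f\|_{(\mu)}<\infty$.
\item For $1\le p<\infty$, the space $B_{p,\mu}=\{f\in L^p(Y)\mid\|f\|_{(\mu)}<\infty\}$ is a Banach representation of $G$. The map $\cR:B_{p,\mu}\to L^1_{\rm loc}(\Xi)$ is continuous and equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_\mu(man\cdot y_o)=a^\mu$, and put $e_\mu=0$ off this orbit. By (\ref{orbit}),
$$\|f\|_{(\mu)}=\int_Y|f|\,\Phi_\mu\,dy,\qquad \Phi_\mu(y)=\int_Ke_\mu(k^{-1}y)\,dk\,.$$
Since $e_0\le1$, we get (1). For strictly dominant $\mu$ the function $e_\mu$ is continuous by (E4), which gives (2).

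The substitution in $k$ given by the action of $g$ on $G/MAN$ shows that $\Phi_\mu(gy)\le C_g\Phi_\mu(y)$, with $C_g$ locally bounded. So either $\Phi_\mu\equiv\infty$ and $B_{p,\mu}=0$, or $\Phi_\mu$ is locally bounded. In the second case $G$ acts by locally bounded operators and $C_c(Y)$ is dense, so the action is strongly continuous. The assertion on $\cR$ is immediate from the definition of the norm.
\end{proof}

Let $f\in L^p(Y)$ with $1\le p\le2$. We write $f\perp L^2_\mc(Y)$ if $\int_Yf\bar g\,dy=0$ for all bounded $g\in L^2_\mc(Y)$. This condition is closed and $G$-invariant in $L^p(Y)$. For $f\in L^2(Y)$ it is ordinary orthogonality, because smooth vectors are bounded and dense.

\section{The kernel of the Radon transform: the most continuous spectrum}

For an integrable function, $\cR f$ determines one component of $\F f$ on $-\rho+i\af^*$. We first transfer this information to $i\af^*$, and then show that one component determines all the others. Versions of formula (\ref{lap}) below occur in \cite{Kr} and \cite{Ku}.

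\begin{lemma}\label{shift}
Let $f\in L^2(Y,\tau)$ be admissible. Then $\cR f=0$ if and only if $\pr_1\F f=0$.
\end{lemma}

\begin{proof}
Choose $\mu$ with $\|f\|_{(\mu)}<\infty$, and put $\lambda_0=-\mu-\rho$. Let $f_j$ be the restrictions of $f$ to an exhausting sequence of compact $K$-invariant sets. Then $f_j\to f$ in $B_{2,\mu}\otimes V$. By (E4),
$$\cG_j(\lambda):=\int_YE(-\bar\lambda,y)^*f_j(y)\,dy=c(-\bar\lambda)^*\pr_1\F f_j(\lambda)\,.$$

The function $\cR f_j|_A$ takes values in $U_1$. Suppose that $-\Re\lambda-\rho$ is strictly dominant. Inserting the integral for $E$ and using (\ref{orbit}) gives
\begin{equation}\label{lap}
\cG_j(\lambda)=\int_A\cR f_j(a)\,a^{-\lambda-\rho}\,da\,.
\end{equation}
By Lemma \ref{adm}(2) and H\"older's inequality, this integral converges absolutely when $-\Re\lambda-\rho$ lies in the convex hull of $\mu$ and the open dominant chamber. It is holomorphic over the interior of the hull, and continuous along segments that end over $\mu$. Hence (\ref{lap}) also holds at the regular points of $\cG_j$ on $\lambda_0+i\af^*$.

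By (E4) there is a polynomial $q\ne0$ such that $q(\lambda)E(-\bar\lambda,y)^*$ and $q(\lambda)c(-\bar\lambda)^*$ are holomorphic of polynomial growth on a tube around $[0,\lambda_0]+i\af^*$. Put $\omega(\lambda)=q(\lambda)e^{\langle\lambda,\lambda\rangle}$. For $X\in\af$, Cauchy's theorem gives
$$\int_{i\af^*}\omega(\lambda)\cG_j(\lambda)e^{\lambda(X)}\,d\lambda=\int_{\lambda_0+i\af^*}\omega(\lambda)\cG_j(\lambda)e^{\lambda(X)}\,d\lambda\,.$$
Now let $j\to\infty$. On $i\af^*$ we have $\F f_j\to\F f$ in $L^2$, so $\omega\cG_j$ converges in $L^1$ to
$$F_0(\lambda)=\omega(\lambda)c(\lambda)^*\pr_1\F f(\lambda)\,.$$
On $\lambda_0+i\af^*$ the integrals (\ref{lap}) converge uniformly, so $\omega\cG_j$ converges in $L^1$ to
$$F_1(\lambda)=\omega(\lambda)\int_A\cR f(a)a^{-\lambda-\rho}\,da\,.$$
Therefore
$$\int_{i\af^*}F_0(\lambda)e^{\lambda(X)}\,d\lambda=\int_{\lambda_0+i\af^*}F_1(\lambda)e^{\lambda(X)}\,d\lambda\qquad(X\in\af).$$

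By Euclidean Fourier uniqueness, $F_0=0$ if and only if $F_1=0$. Since $\omega$ and $\det c$ vanish only on null sets, $F_0=0$ means that $\pr_1\F f=0$. Likewise $F_1=0$ means that $\cR f|_A=0$. This is equivalent to $\cR f=0$, because $\cR f(ka)=\tau(k)\cR f(a)$.
\end{proof}

\begin{lemma}\label{one}
Let $f\in L^2(Y,\tau)$. If $\pr_1\F f=0$, then $\F f=0$.
\end{lemma}

\begin{proof}
For almost every $\lambda\in i\af^*$ and all $y\in KA^+\cdot y_o$, (E2) gives
$$E^\circ(\lambda,y)\F f(\lambda)=\sum_{s\in W}E_+(s\lambda,y)\F f(s\lambda)=0\,,$$
since each term depends only on $\pr_1\F f(s\lambda)$. The left side is real analytic in $y$, and $Y$ is connected. So it vanishes for all $y\in Y$.

Integration against $g\in C_c^\infty(Y,\tau)$ shows that $\F f(\lambda)$ is orthogonal to $\F g(\lambda)$ for almost every $\lambda$. Thus $\F^*\F f$ is orthogonal to all such $g$, and $\F f=0$.
\end{proof}

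\begin{thm}\label{main}
Let $f\in L^1(Y)$ or, more generally, let $f\in L^p(Y)$ be admissible, with $1\le p\le2$. Then
$$\cR f=0\quad\Longleftrightarrow\quad f\perp L^2_\mc(Y)\,.$$
\end{thm}

\begin{proof}
Each condition defines a closed invariant subspace of $B_{p,\mu}$. Smooth $K$-finite vectors are dense in such a subspace, so it suffices to compare the conditions for a smooth $K$-finite vector $f$.

Such an $f$ is bounded and therefore lies in $L^2(Y)$. The span of its $K$-translates is the span of the components of a $\tau$-spherical function, for a suitable $\tau$. Now apply Lemmas \ref{shift} and \ref{one} together with (E1).
\end{proof}

\begin{rem}
If $Y$ is a group, every $f\in L^p(Y)$ with $1\le p<2$ is admissible. Indeed, for $0<s<1$ the function $\Phi_{(s-1)\rho}$ is a multiple of the spherical function $\varphi_{s\rho}$. The multiple is finite by the Gindikin--Karpelevich formula, and $\varphi_{s\rho}\in L^{p'}$ for $p'>2/(1-s)$.
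\end{rem}

\begin{prop}\label{dense}
The transform $\cR$ is injective on $\A_\mc$, and its kernel on $\A$ is $\A_\mc^\perp$. The space $\A_\mc$ is dense in $L^2_\mc(Y)$, and $\A_\mc^\perp$ is dense in $\cK$.
\end{prop}

\begin{proof}
Since $\A\subset L^1(Y)\cap L^2(Y)$, the first sentence follows from Theorem \ref{main}.

Fix $\tau$. Following \cite{BS1}, choose $D\in\D(Y)$ such that, among the flats occurring for $\tau$, the polynomial $\gamma(D)$ vanishes identically on exactly those that are not most continuous. This is possible because these flats are finite in number and have smaller dimension than the others. By (P3), $DC_c^\infty(Y,\tau)$ is a dense subspace of the most continuous part. Hence $L^1(Y)\cap L^2_\mc(Y)$ is dense in $L^2_\mc(Y)$.

Analytic vectors are dense in every Banach representation \cite{N}. Apply this to $L^1(Y)\cap L^2_\mc(Y)$ and to $L^1(Y)\cap L^2_\mc(Y)^\perp$.
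\end{proof}

\section{The kernel of the Radon transform: the other series}

We now construct integrable functions in the kernel, as limits of compactly supported functions. The first assertion of the next lemma is the multiplier theorem; see \cite{Ar} and \cite{De} for groups and \cite{BFS} for symmetric spaces. We derive it from (P4), along with the support bound that we need.

\begin{lemma}\label{mult}
Let
$$\phi(\zeta)=\sum_\nu q_\nu(\zeta)e^{\langle\zeta,X_\nu\rangle}$$
be a $W_\bb$-invariant finite sum, with polynomials $q_\nu$ and $X_\nu\in\bb$. Put $h=\max_\nu|\langle\rho,X_\nu\rangle|$, and let $g\in C_c^\infty(Y,\tau)$. Then $\phi(\D)g\in C_c^\infty(Y,\tau)$. Its support lies in a set of volume at most $C_g(1+h)^{\dim\af}e^{2h}$, where $C_g$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
Define $\Psi(\lambda)$ by multiplying the $\Lambda$-component of $\F g(\lambda)$ by $\phi(\Lambda+\lambda)$. Then $\Psi$ satisfies condition (i) of (P4).

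Let $\ell$ be a Laurent functional. By interpolating and then averaging over $W_\bb$, we find $D\in\D(Y)$ such that $\gamma(D)-\phi$ vanishes to any prescribed order at the finitely many points $\Lambda+\lambda$ involved in $\ell$. For such a $D$ we have $\ell\Psi=\ell\F(Dg)$. This proves (ii), so $\Psi=\F u$ with $u\in C_c^\infty(Y,\tau)$.

Next let $\ell$ give the Fourier transform in another series, at a generic parameter $\zeta$. Choose $D$ as before, and require also that $\gamma(D)(\zeta)=\phi(\zeta)$. Then $\ell\F u=\phi(\zeta)\,\ell\F g$. Hence $u=\phi(\D)g$.

Finally, apply (E3) to $u$ with $\eta=-t\rho$ and $t$ large. For $y=kaw\cdot y_o\in Y_+$ we get
$$\|u(y)\|\le C\exp\big(t\,(-\rho(\log a)+h+r|\rho|)\big),$$
where $C$ does not depend on $t$, and $r$ depends only on $g$. Letting $t\to\infty$ shows that $u(y)=0$ whenever $\rho(\log a)>h+r|\rho|$. The volume bound follows from the bound $a^{2\rho}$ for the density.
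\end{proof}

For $X\in\bb$ put
$$\kappa(X)=\max_{w\in W_\bb}|\langle\rho,wX\rangle|\,.$$

\begin{prop}\label{wave}
Let $\Gamma_0$ be a flat, let $\Lambda_0=\Lambda_{\Gamma_0}$, and let $X\in\bb$. Suppose that each flat $\Gamma\supset\Gamma_0$ is of one of the following types:
\begin{itemize}
\item[(a)] $X\perp\ef_\Gamma$, and $\Gamma$ is not most continuous;
\item[(b)] $\langle\Lambda_0-\Lambda_\Gamma,X\rangle>\kappa(X)$.
\end{itemize}
Then $L^2(Y)_{\Gamma_0}\subset\cK$.
\end{prop}

\begin{proof}
Note that $\Gamma_0$ itself must be of type (a). Fix $\tau$ for which $\Gamma_0$ occurs, and consider only the finitely many flats that occur for $\tau$.

Choose a polynomial $q$ that vanishes on every flat not containing $\Gamma_0$, but does not vanish identically on $\Gamma_0$. Replacing $q$ by the product of its conjugates under the stabilizer $S\subset W_\bb$ of $\Gamma_0$, we may assume that $q$ is $S$-invariant. For $j=0,1,2,\dots$ put
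$$\phi_j(\zeta)=\sum_{w\in W_\bb}q(w\zeta)\,e^{j\langle w\zeta-\Lambda_0,X\rangle}\,.$$

Let $\Gamma$ be any flat and let $\zeta\in\Lambda_\Gamma+i\ef_\Gamma$. There are three possibilities for the term of index $w$.
\begin{itemize}
\item If $w\Gamma\not\supset\Gamma_0$, the term is zero.
\item If $w\Gamma\supset\Gamma_0$ is of type (a), then $w\zeta-\Lambda_0\in(\ef_{w\Gamma})_\C$, and the term equals $q(w\zeta)$.
\item If $w\Gamma\supset\Gamma_0$ is of type (b), the exponential has modulus at most $e^{-j(\kappa(X)+\epsilon)}$, for a fixed $\epsilon>0$.
\end{itemize}
Let $\phi_\Gamma$ be the sum of the terms of the second kind, and let $T$ be the corresponding operator from (P3). Then $\phi_\Gamma=0$ for most continuous $\Gamma$, and $\phi_{\Gamma_0}=|S|\,q\neq0$.

Let $g\in C_c^\infty(Y,\tau)$ and put $u_j=\phi_j(\D)g$. The three cases show that
$$\|u_j-Tg\|_{L^2}\le Ce^{-j(\kappa(X)+\epsilon)}\,.$$
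By Lemma \ref{mult}, $u_{j+1}-u_j$ is supported in a set of volume at most $C(1+j)^{\dim\af}e^{2j\kappa(X)}$. The Cauchy--Schwarz inequality now gives
$$\|u_{j+1}-u_j\|_{L^1}\le C(1+j)^{\dim\af/2}e^{-j\epsilon}\,.$$
These bounds are summable, so $Tg$ is integrable. It is orthogonal to the most continuous part, so $\cR Tg=0$ by Theorem \ref{main}. By (P3), the closure of $TC_c^\infty(Y,\tau)$ contains $L^2(Y,\tau)_{\Gamma_0}$. Since $\tau$ was arbitrary, the assertion follows.
\end{proof}

The following lemma supplies the vector $X$. We write $\pr_\ef$ for the orthogonal projection onto $\ef$.

\begin{lemma}\label{geom}
There is a constant $C_Y$ with the following property. For every $\Lambda\in\bb$ there is an $X\in\bb$ such that each $\ef\in\cE$ satisfies
$$\big(X\perp\ef\ \hbox{ and }\ |\pr_\ef\Lambda|\le C_Y\big)\qquad\hbox{or}\qquad\langle\pr_\ef\Lambda,X\rangle>\kappa(X)\,.$$
\end{lemma}

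\begin{proof}
Otherwise, for each $n$ some $\Lambda_n$ violates the assertion with $C_Y=n$. After passing to a subsequence, we can write
$$\Lambda_n=\sum_{j=1}^lc_{n,j}v_j+O(1),$$
where $l\ge0$, the $v_j$ are orthonormal, $c_{n,j}\to+\infty$, and $c_{n,j+1}/c_{n,j}\to0$. To see this, stop if $\Lambda_n$ has a bounded subsequence. If it has none, let $v_1$ be a limit point of $\Lambda_n/|\Lambda_n|$, and repeat with the projections to $v_1^\perp$.

Put $X=\sum_j\delta^jv_j$ with $\delta>0$ small, and let $\ef\in\cE$. If $\ef$ is orthogonal to all the $v_j$, the first alternative holds for large $n$. Otherwise let $j$ be the least index with $\pr_\ef v_j\ne0$. Then
$$\frac{\langle\pr_\ef\Lambda_n,X\rangle}{c_{n,j}}\longrightarrow\langle\pr_\ef v_j,X\rangle=\delta^j|\pr_\ef v_j|^2+O(\delta^{j+1})\,.$$
Since $\cE$ is finite, one choice of $\delta$ makes all these limits positive. So the second alternative holds for large $n$. Thus $X$ works for $\Lambda_n$ when $n$ is large, a contradiction.
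\end{proof}

\begin{thm}\label{far}
Let $\Gamma_0$ be a flat such that $|\Lambda_{\Gamma_0}-\Lambda_\Gamma|>C_Y$ for every most continuous flat $\Gamma\supset\Gamma_0$. Then $L^2(Y)_{\Gamma_0}\subset\cK$.
\end{thm}

\begin{proof}
If $\Gamma\supset\Gamma_0$, then $\Lambda_{\Gamma_0}-\Lambda_\Gamma=\pr_{\ef_\Gamma}\Lambda_{\Gamma_0}$. Take $X$ from Lemma \ref{geom}, applied to $\Lambda_{\Gamma_0}$. The hypothesis excludes the first alternative for most continuous $\Gamma$. So Proposition \ref{wave} applies.
\end{proof}

\begin{cor}
\begin{enumerate}
\item $\cR$ is injective on $L^1(Y)$ if and only if $L^2(Y)=L^2_\mc(Y)$.
\item If $\bb=\af$, then $\cK$ contains all but finitely many of the summands $L^2(Y)_\Gamma$ of $L^2_\mc(Y)^\perp$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $L^2(Y)=L^2_\mc(Y)$, injectivity follows from Theorem \ref{main}. Otherwise there is an $\ef\in\cE$ with $\dim\ef<\dim\af$. For $\ef'\in\cE$ with $\ef'\supsetneq\ef$, the space $\ef'^\perp$ is a proper subspace of $\ef^\perp$. By (P1), there is a flat $\Gamma_0$ with $\ef_{\Gamma_0}=\ef$ such that $\Lambda_{\Gamma_0}$ has distance greater than $C_Y$ from all these subspaces. Theorem \ref{far} gives $\cK\ne0$.

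(2) The only most continuous flat is $\af_\C$. So the hypothesis of Theorem \ref{far} reads $|\Lambda_{\Gamma_0}|>C_Y$, and by (P1) it fails for only finitely many flats.
\end{proof}

\section{Two cases where the kernel is known exactly}

\subsection{Split rank one}

Call an irreducible closed subspace of $L^2(Y)$ {\it integrable} if its $K$-finite vectors lie in $L^1(Y)$. The second conjecture of \cite{Kr} holds in the following form.

\begin{prop}
Let $\dim\af=1$. The $K$-finite vectors of the integrable discrete series span a dense subspace of the kernel of $\cR$ in $L^1(Y)$, and a dense subspace of $\cK$.
\end{prop}

\begin{proof}
Here $L^2_\mc(Y)^\perp$ is the discrete spectrum. Its $K$-isotypic components are finite dimensional, so its $K$-finite vectors form a semisimple $(\gf,K)$-module. By Theorem \ref{main}, the smooth $K$-finite vectors in the kernel form a submodule of it. This submodule lies in $L^1(Y)$, so it is a sum of integrable discrete series. It is dense in both spaces. Conversely, every integrable discrete series lies in the kernel by Theorem \ref{main}.
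\end{proof}

\subsection{The group $\Sl(n,\R)$}

Let $Y=\Sl(n,\R)$, with the two-sided action. We identify $\bb=\af$ with $\{\zeta\in\R^n\mid\sum\zeta_i=0\}$ in such a way that spectral parameters are infinitesimal characters. Then $\rho=(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$.

For a positive half-integer $t\in\frac12\mathbb Z$, let $\delta_t$ be a discrete series representation of $\Gl(2,\R)$ with infinitesimal character $(t,-t)$. It is integrable modulo the center exactly when $t>\frac12$. We write $\times$ for normalized parabolic induction. The Plancherel formula of $Y$ consists of the restrictions to $\Sl(n,\R)$ of
\begin{equation}\label{series}
\chi_1\delta_{t_1}\times\dots\times\chi_r\delta_{t_r}\times\chi_{r+1}\times\dots\times\chi_{n-r}\,,
\end{equation}
where the $\chi_a$ are unitary characters of $\R^\times$ (cf.\ \cite{Kn}). Let $L^2(Y)_{t_1,\dots,t_r}$ be the corresponding summand. Its flats are the permutations of
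$$\{\zeta\mid\zeta_{2a-1}-\zeta_{2a}=2t_a,\ 1\le a\le r\}\,.$$
The most continuous part is the case $r=0$.

\begin{thm}\label{sln}
For $Y=\Sl(n,\R)$, the space $\cK$ is the sum of those $L^2(Y)_{t_1,\dots,t_r}$ for which some $t_a$ exceeds $\frac{n-1}2$.
\end{thm}

\begin{proof}
Suppose first that $t_1>\frac{n-1}2$, and let $\Gamma_0$ be the flat displayed above. Take $X=(1,-1,0,\dots,0)$, so that $\kappa(X)=n-1$. A difference $\zeta_i-\zeta_j$ is constant on $\Gamma_0$ only if $i$ and $j$ lie in the same block. Hence every flat $\Gamma\supset\Gamma_0$ is defined by a subset of the equations of $\Gamma_0$. If the first equation is among them, $\Gamma$ is of type (a). If not, then
$$\langle\Lambda_{\Gamma_0}-\Lambda_\Gamma,X\rangle=2t_1>n-1,$$
and $\Gamma$ is of type (b). By Proposition \ref{wave}, the summand lies in $\cK$.

For the converse, let $f\in L^1(Y)\cap L^2(Y)$ satisfy $\cR f=0$. We show by induction on $r$ that $\pi(f)=0$ for every $\pi$ of the form (\ref{series}) with all $t_a\le\frac{n-1}2$. For $r=0$ this follows from Theorem \ref{main} and continuity in the parameters.

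For $r>0$ write $\pi=\chi\delta_t\times\pi'$, and put
$$\Pi_z=\chi\,{\rm sgn}^{2t+1}|\cdot|^{z}\times\pi'\times\chi|\cdot|^{-z}\qquad(z\in\C).$$
The parabolic subgroup of type $(1,n-2,1)$ has half sum of roots $\frac{n-1}2(1,0,\dots,0,-1)$. Since $\pi'$ is unitary, ${\rm O}(n)$-finite vectors $v,v'$ in the compact picture satisfy
$$|\langle\Pi_z(g)v,v'\rangle|\le\|v\|_\infty\|v'\|_\infty\int_{{\rm O}(n)}J(g,k)^{\frac12+\frac{\Re z}{n-1}}\,dk\,.$$
Here $J(g,\cdot)$ is the Jacobian of $g^{-1}$ on the flag manifold, and it has mean value $1$. For $|\Re z|\le\frac{n-1}2$ the exponent lies in $[0,1]$, so the integral is at most $1$ by Jensen's inequality. Therefore
$$z\mapsto\int_Yf(g)\langle\Pi_z(g)v,v'\rangle\,dg$$
is continuous on this closed strip and holomorphic in its interior. For imaginary $z$, the representation $\Pi_z$ is equivalent to one of the form (\ref{series}) with $r-1$ discrete factors. By induction the function vanishes on $i\R$, and hence at $z=t$.

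The representation $\chi\delta_t$ is a constituent of $\chi\,{\rm sgn}^{2t+1}|\cdot|^t\times\chi|\cdot|^{-t}$. The composition factors of an induced representation do not depend on the order of the factors. So each irreducible summand of $\pi$ is a subquotient of $\Pi_t$, and its ${\rm O}(n)$-finite matrix coefficients are matrix coefficients of $\Pi_t$. Hence $\pi(f)=0$.
\end{proof}

\begin{cor}
Both inclusions in the second conjecture of \cite{Kr} fail in general.
\begin{enumerate}
\item For $\Sl(3,\R)$, the series with $t_1=1$ is induced from an integrable representation, but it is orthogonal to $\A_\mc^\perp$.
\item For $\Sl(4,\R)$, the series with $(t_1,t_2)=(2,\frac12)$ is induced from a non-integrable representation, but it lies in the closure of $\A_\mc^\perp$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{sln} with Proposition \ref{dense}.
\end{proof}

\subsection{Concluding remarks}

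Theorem \ref{main} characterizes the functions in the kernel for every $Y$. We have not determined the space $\cK$ for every $Y$. Theorem \ref{far} leaves open the series within distance $C_Y$ of a most continuous flat that contains them, and the constant $C_Y$ is not explicit. Theorem \ref{sln} shows that the answer for these series depends on the roots of $G$, and not only on those of the Levi subgroup.

\end{document}
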